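\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Mixing and hereditary frequent hypercyclicity]
{A mixing operator which is not hereditarily frequently hypercyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an invertible operator on Hilbert space which preserves a probability
measure of full support, is mixing of all orders for this measure, and is not
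hereditarily frequently hypercyclic. In fact there are an open set $V$ and a set of
times $A$ of density $1/2$ such that no orbit visits $V$ with positive lower density
along $A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be a bounded operator on a separable Banach space $X$. For $x\in X$ and
$V\subset X$ put $N(x,V)=\{n\in\N: T^nx\in V\}$. Following Bayart and Grivaux
\cite{BG}, $T$ is {\em frequently hypercyclic} if for some $x$ the set $N(x,V)$ has
positive lower density whenever $V$ is open and nonempty. By the pointwise ergodic
theorem this holds as soon as $T$ has an ergodic invariant probability measure of
full support. Bayart, Grivaux, Matheron and Menet \cite{BGMM} introduced a stronger
property, in which the visits must take place at prescribed times.

\begin{defn}
The operator $T$ is {\em hereditarily frequently hypercyclic} if for every countable
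family of nonempty open sets $V_i$, and every family of sets $A_i\subset\N$ of
positive lower density, there is a vector $x$ such that each of the sets
$N(x,V_i)\cap A_i$ has positive lower density.
\end{defn}

The direct sum of such an operator with any frequently hypercyclic operator is
frequently hypercyclic. Using a theorem of Conze \cite{Co} on ergodic averages along
subsequences, it is shown in \cite{BGMM} that $T$ is hereditarily frequently
hypercyclic if it has an invariant measure of full support which makes it a factor
of a system with countable Lebesgue spectrum. The same paper gives frequently
hypercyclic operators on $c_0$ and on $\ell_p$ which do not have the hereditary
property, but those constructions provide no mixing measure. This leaves the question
whether the spectral hypothesis can be replaced by mixing. To our knowledge it has
remained open, even for general Banach spaces. We show that the answer is negative,
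already on Hilbert space.

\begin{thm}\label{main}
Let $H$ be a separable infinite dimensional Hilbert space, real or complex. There are
an invertible operator $T$ on $H$, with $\|T^n\|\le(1+|n|)^{16}$ for all $n\in\Z$, a
$T$-invariant Borel probability measure $\mu$, a nonempty open set $V\subset H$ and a
set $A\subset\N$ of density $1/2$ such that:
\begin{enumerate}
\item $\mu$ has full support and $(H,\mu,T)$ is mixing of all orders;
\item for every $x\in H$ the set $N(x,V)\cap A$ has lower density $0$.
\end{enumerate}
In particular $T$ is not hereditarily frequently hypercyclic.
\end{thm}

Lower density cannot be replaced here by upper density. Indeed, by the theorem of
Blum and Hanson \cite{BH}, for any mixing measure the averages of $\mathbf 1_V\circ T^n$
over $n\in A$ converge in $L_2$ to $\mu(V)$. They therefore converge almost
everywhere along a subsequence, and $N(x,V)\cap A$ has positive upper density for
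almost every $x$.

It is classical that ergodic averages of a mixing transformation may diverge along a
subsequence \cite{FO}. That is a statement about typical points. The difficulty in
Theorem \ref{main} is that (2) concerns all vectors, including all linear
combinations of typical ones and their limits. By the criterion quoted above, no
fully supported invariant measure of our operator is Bernoulli. Thus $T$ is not
universal in the sense of Glasner and Weiss \cite{GW}.

We obtain $T$ by evaluating functions along the orbits of a measure preserving
system, inside weighted $\ell_2$ spaces on which the shift is bounded. This technique
is taken from \cite{GW}. Our system has infinite measure and is built by cutting and
stacking, with random spacers as in Ornstein's construction \cite{Or}. The measure
$\mu$ is the law of a Poisson sum; see \cite{Ro} for the ergodic theory of such sums
and \cite{MP} for their use in linear dynamics.

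The mechanism is as follows. At each stage the system is divided into a large number
of types. At any given time scale a small proportion of the types repeat themselves
periodically, up to sign. This does not destroy mixing. The weights are chosen so
that a vector whose orbit is often bounded can make essential use of only a few
types, and every small set of types is periodic at one of the scales. At that scale
the orbit is predictable, and $A$ avoids its visits to $V$.

Section \ref{S:random} contains the two probabilistic constructions that we need. In
Section \ref{S:op} we define $T$ and $\mu$ and prove (1). In Section \ref{S:times} we
define $A$ and prove (2). Our argument gives no information on the following
question.

\begin{prob}
Can the measure in Theorem \ref{main} be chosen to be Gaussian?
\end{prob}

\section{Spacers and weights}\label{S:random}

All intervals are intervals of integers, and the length of an interval is its
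cardinality. We use McDiarmid's inequality \cite{Mc}: if $F$ is a function of $r$
independent random variables, and changing any one of them changes $F$ by at most
$b$, then $\mathbb P(F>\mathbb EF+t)\le\exp(-2t^2/rb^2)$ for $t>0$.

\subsection{The spacers}

\begin{lem}\label{spacers}
Let $E_0,\dots,E_{r-1}\subset[0,L)$ be sets of cardinality $a$, each having at most
$\delta G$ points in any interval of length $G$. Put $p=L+G+1$ and suppose that
$rp\,e^{-\delta^2r/2}<1$. Then there are $\xi_0,\dots,\xi_{r-1}\in\{1,\dots,G\}$ with
the following property. For every $n\ge1$ there are at most $2\delta ra$ integers $u$
such that $u$ and $u+n$ belong to two different sets among the $E_l+lp+\xi_l$.
\end{lem}

\begin{proof}
Choose the $\xi_l$ independently and uniformly. The set $E_l+lp+\xi_l$ lies in the
interval $[lp,(l+1)p)$, which we call the $l$-th {\em slot}. Fix $n$ and let $F$ be
the number to be estimated. Given $\xi_l$ and a point $u$ of the $l$-th set, the slot
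$l'$ containing $u+n$ is determined. If $l'\ne l$, the conditional probability that
$u+n$ belongs to the $l'$-th set is at most $\delta$. Hence
$\mathbb EF\le\delta ra$. Changing one $\xi_l$ changes $F$ by at most $2a$, so
$\mathbb P(F>2\delta ra)\le e^{-\delta^2r/2}$. Only the values $n<rp$ need to be
considered, and the lemma follows.
\end{proof}

\subsection{The weights}

For $v:\Z\to(0,\infty)$ and a sequence $y$ put
$$
\|y\|_v^2=\sum_{u\in\Z}v(u)^2|y(u)|^2,\qquad (Uy)(u)=y(u+1).
$$
We call $v$ a {\em weight} if $v(u+n)\le(1+|n|)^{16}v(u)$ for all $u,n\in\Z$. In that
case $\|U^ny\|_v\le(1+|n|)^{16}\|y\|_v$. We write $\ell(L)=\lceil L^{1/4}\rceil$.

The next lemma provides weights which are large on a sparse set only, and which
nevertheless force a sequence with many bounded translates to be concentrated on a
few short intervals.

\begin{lem}\label{weights}
Let $0<\eta,\ep<1$ and let $k$ be an integer with $(1-\eta)^k\le\ep/2$. For every
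sufficiently large $L$ there is a weight $v$ such that:
\begin{enumerate}
\item $\sum_{u\in\Z}\min(1,v(u))\le100\,\eta L$;
\item if $\rho>0$ and $\|U^ny\|_v\le\rho$ for more than $2\ep L$ values of
$n\in[0,L)$, then the set
$$
\{t\in[-L,L):|y(t)|>\rho L^{-4}\}
$$
is covered by fewer than $k$ intervals of length $\ell(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\ell=\ell(L)$ and $M=\lceil L/\ell\rceil$. Then $L\le M\ell\le2L$, and
$M\to\infty$ as $L\to\infty$. Let $\Lambda$ be a random subset of $[-2M,2M]$ which
contains each point independently with probability $\eta$. By Markov's inequality,
$|\Lambda|\le10\eta M$ with probability at least $1/2$.

For a set $F\subset[-M,M)$ of cardinality $k$, consider the number of $b\in[0,M)$ for
which $(F-b)\cap\Lambda=\emptyset$. Its mean is at most $\ep M/2$, and adding or
removing a point of $\Lambda$ changes it by at most $k$. It therefore exceeds $\ep M$
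with probability at most $\exp(-\ep^2M/10k^2)$. There are at most $(2M)^k$ sets $F$.
So for large $L$ we can fix $\Lambda$ with $|\Lambda|\le10\eta M$ such that this
number is at most $\ep M$ for every $F$. In particular $\Lambda\neq\emptyset$. Set
$$
B=\bigcup_{a\in\Lambda}[(a-1)\ell,(a+1)\ell],\qquad
v(u)=L^4\,(1+\dist(u,B))^{-16}.
$$
This is a weight. Since $L^4\le\ell^{16}$,
$$
\sum_u\min(1,v(u))\le|\Lambda|\Big(4\ell+2\sum_{d\ge\ell}\ell^{16}(1+d)^{-16}\Big)
\le5\ell|\Lambda|\le100\,\eta L .
$$

Suppose that the set in (2) meets $k$ of the intervals $[a\ell,(a+1)\ell)$, say those
with $a\in F\subset[-M,M)$. Let $b\in[0,M)$ be such that $a-b\in\Lambda$ for some
$a\in F$, and take a point $t$ of the set in $[a\ell,(a+1)\ell)$. For every
$n\in[b\ell,(b+1)\ell)$ we have $t-n\in B$, and so
$$
\|U^ny\|_v\ge v(t-n)|y(t)|>\rho .
$$
Thus at most $\ep M\ell\le2\ep L$ values of $n\in[0,L)$ satisfy
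$\|U^ny\|_v\le\rho$. This proves (2).
\end{proof}

\section{The operator and the measure}\label{S:op}

\subsection{The words}\label{S:words}

A {\em word of length $L$} is a function $\Z\to\{-1,0,1\}$ supported in $[0,L)$. The
points of its support are its {\em letters}. We write $*$ for convolution and
$\delta_u$ for the unit mass at $u$. We define inductively words $b_s$ of length
$h_s$ with $a_s$ letters, starting from $b_0=\delta_0$ and $h_0=a_0=1$.

We describe {\em stage $s$}, which leads from $b_s$ to $b_{s+1}$. The dependence of
its parameters on $s$ is suppressed. Put
$$
K=s+2,\qquad \ep=1/K,\qquad \eta=12^{-s}/2,\qquad G=h_s,\qquad \delta=2a_s/h_s .
$$
Choose $k$ with $(1-\eta)^k\le\ep/2$ and let $q=3kK$. The elements of
$\{1,\dots,q\}$ are the {\em types}. Let $\Sigma_1,\dots,\Sigma_I$ be a list of all
the sets of types of cardinality $3k$. Put $\eta'=\eta/I$, choose $k'$ with
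$(1-\eta')^{k'}\le\ep/2$, and let $E=12kk'+1$.

The stage consists of $I+1$ {\em levels}. Put $L_0=h_s$ and $w_{c,0}=b_s$ for every
type $c$. At level $i$, where $1\le i\le I$, we set
$$
p_i=L_{i-1}+G+1,\qquad L_i=r_ip_i,\qquad w_{c,i}=P_{c,i}*w_{c,i-1},
$$
where the integer $r_i$ is chosen below and
\begin{equation}\label{P}
P_{c,i}=
\begin{cases}
\sum_{l=0}^{r_i-1}(-1)^l\,\delta_{lp_i+1}& \text{if } c\in\Sigma_i,\\[1mm]
\sum_{l=0}^{r_i-1}\delta_{lp_i+\xi_l}& \text{if } c\notin\Sigma_i .
\end{cases}
\end{equation}
In the second case the $\xi_l$ are given by Lemma \ref{spacers}, applied to $r_i$
copies of $\supp w_{c,i-1}$. The density hypothesis of that lemma holds, because
$w_{c,i-1}$ consists of nonoverlapping copies of $\pm b_s$ and an interval of length
$G$ meets at most two of them. Thus $w_{c,i}$ is a word of length $L_i$. It is
divided into $r_i$ slots, each containing one copy of $\pm w_{c,i-1}$.

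At level $I+1$ the types are put together. Set
$$
p_{I+1}=L_I+G+1,\qquad r_{I+1}=qL_I^2,\qquad h_{s+1}=L_{I+1}=r_{I+1}p_{I+1}.
$$
The word $b_{s+1}$ has $r_{I+1}$ slots. The $l$-th slot contains a copy of $w_{c,I}$,
where $c\equiv l\pmod q$, beginning at $lp_{I+1}+\xi_l$. Here the $\xi_l$ are again
given by Lemma \ref{spacers}.

We choose $r_1,\dots,r_I$ in this order, each so large that the following conditions
hold.
\begin{enumerate}
\item[(a)] $r_i\ge\max(q,L_{i-1}^2)$, and Lemma \ref{spacers} applies at level $i$.
\item[(b)] Lemma \ref{weights} applies to $(\eta',\ep,k')$ with $L=L_i$.
\item[(c)] The number $n_i=2Kp_i\,\ell(L_i)$ satisfies $n_iK^{E2^{p_i}}\le L_i$.
\end{enumerate}
Condition (c) can be met because $K$, $E$ and $p_i$ do not depend on $r_i$. Since
$qL_I^3\le h_{s+1}\le3qL_I^3$, by taking $r_I$ large we can also arrange:
\begin{enumerate}
\item[(d)] Lemma \ref{spacers} applies at level $I+1$, Lemma \ref{weights} applies to
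$(\eta,\ep,k)$ with $L=h_{s+1}$, and $\ell(h_{s+1})\le L_I$.
\end{enumerate}

Let $\alpha_i=a_sr_1\cdots r_i$. This is the number of letters in a word of level
$i$, and $\alpha_{I+1}=a_{s+1}$. We have $2\le p_1/L_0\le3$. As all the $r_i$ are at
least $4$, we also have $1\le p_i/L_{i-1}\le1+4^{1-i}$ for $i\ge2$. Hence
$L_i/\alpha_i$ lies between $2h_s/a_s$ and $6h_s/a_s$, and by induction on $s$,
\begin{equation}\label{dens}
2^{s+1}\le L_i/\alpha_i\le6^{s+1}\qquad(1\le i\le I+1).
\end{equation}
In particular $\delta\le2^{1-s}$.

Finally, we record where the words of level $i$ occur in $b_{s+1}$. Put
$$
Q_{c,I}=\sum_{\substack{0\le l<r_{I+1}\\ l\equiv c \ (q)}}\delta_{lp_{I+1}+\xi_l},
\qquad Q_{c,i-1}=Q_{c,i}*P_{c,i},
$$
where the $\xi_l$ are those of level $I+1$. These are words of length $h_{s+1}$, and
for $0\le i\le I$,
\begin{equation}\label{Q}
Q_{c,i}*w_{c,i}=Q_{c,I}*w_{c,I},\qquad
b_{s+1}=\sum_cQ_{c,i}*w_{c,i},\qquad
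|\supp Q_{c,i}|=\frac{a_{s+1}}{q\,\alpha_i}.
\end{equation}
In particular $b_{s+1}=\chi_s*b_s$, where $\chi_s=\sum_cQ_{c,0}$. Let
$C_s=\supp\chi_s$. The intervals $u+[0,h_s)$, $u\in C_s$, are disjoint and lie in
$[1,h_{s+1}-1)$.

\subsection{The infinite measure preserving system}

Let
$$
\Om_s=\{\pm1\}\times[0,h_s)\times\prod_{t\ge s}C_t .
$$
Give $[0,h_s)$ the counting measure divided by $a_s$, give the other factors their
uniform probability measures, and give $\Om_s$ the product measure. The map
$$
(e,j,u_s,u_{s+1},\dots)\mapsto(e\,\chi_s(u_s),\,j+u_s,\,u_{s+1},\dots)
$$
is a measure preserving embedding of $\Om_s$ in $\Om_{s+1}$. Let $(\Om,m)$ be the
increasing union of these spaces. We call $j$ the {\em height} of a point in $\Om_s$.

Let $S$ increase the height by one, in any $\Om_s$ in which this is possible. This is
compatible with the embeddings. A point of $\Om_s$ has neither the smallest nor the
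largest height in $\Om_{s+1}$, so $S$ is a measure preserving bijection of $\Om$.
Note that $\Om_0$, regarded as a subset of $\Om_s$, consists of the points whose
height is a letter of $b_s$.

Let $e_s$ be the function on $\Om$ which equals $e$ at the points $(e,0,\dots)$ of
$\Om_s$ and vanishes elsewhere. For a word $Q$ and a function $g$ write
$Q\star g=\sum_uQ(u)\,g\circ S^{-u}$. It follows from the definitions that
$e_s=\chi_s\star e_{s+1}$, and therefore
\begin{equation}\label{e}
e_0=b_{s+1}\star e_{s+1}.
\end{equation}
If $Q$ is a word of length $h_{s+1}$, then $Q\star e_{s+1}$ takes values in
$\{-1,0,1\}$ and is nonzero on a set of measure $|\supp Q|/a_{s+1}$.

\begin{lem}\label{zero}
For every $s$ we have $m(\Om_s\cap S^{-n}\Om_s)\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Since $\Om_s$ is covered by finitely many translates of $\Om_0$, we may assume that
$s=0$. For every $t$,
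\begin{equation}\label{pairs}
m(\Om_0\cap S^{-n}\Om_0)\le
\frac{|\{u: u,\ u+n\in\supp b_t\}|+n}{a_t}.
\end{equation}

In this proof only, number all the levels of all the stages consecutively by
$j=1,2,\dots$. Let $L_j$ and $\alpha_j$ be the length and the number of letters of a
word of level $j$, with $L_0=\alpha_0=1$. Then $\alpha_j\ge L_{j-1}^2$ and
$L_j\ge4L_{j-1}$. For each pair of letters $u,u+n$ of $b_t$ there is exactly one $j$
such that they lie in different slots of the same copy of a word of level $j$. Let
$\kappa_j$ be the number of pairs belonging to $j$, divided by $a_t$. We have three
estimates.

First, $\kappa_j=0$ if $n\ge L_j$. Second, $\kappa_j\le n/\alpha_{j-1}$, since each
slot contains $\alpha_{j-1}$ letters and at most $n$ positions $u$ for which $u+n$ is
in a later slot. Third, if $j$ is a level of stage $s$, then
$$
\kappa_j\le2\delta+\frac{3k}{q}\le2^{2-s}+\frac1{s+2}.
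$$
Indeed, the words obtained from Lemma \ref{spacers} contribute at most $2\delta$.
The words given by the first case of (\ref{P}) contain a proportion at most $3k/q$ of
all the letters, and each letter begins at most one pair.

Now let $L_{j-1}\le n<L_j$. By the third estimate, $\kappa_j+\kappa_{j+1}$ tends to
$0$ as $n\to\infty$, uniformly in $t$. The earlier levels contribute nothing, and the
later ones contribute at most
$$
\sum_{i\ge j+2}\frac{L_j}{L_{i-2}^2}\le\frac2{L_j}.
$$
Letting $t\to\infty$ in (\ref{pairs}) completes the proof.
\end{proof}

\subsection{The Hilbert space}

Let $\mathcal G$ be the following countable family of functions $g$ on $\Om$, each
with an attached weight $v_g$:
\begin{itemize}
\item the function $e_0$, with the weight $(1+|u|)^{-16}$;
\item for each stage $s$, the function $e_{s+1}$, with the weight given by (d);
\item for each stage $s$, each $1\le i\le I$ and each $c\in\Sigma_i$, the function
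$g_{s,c,i}=Q_{c,i}\star e_{s+1}$, with the weight given by (b).
\end{itemize}
Let $\K$ be the field of scalars. Let $\mathcal H$ be the Hilbert space of families
$x=(x_g)_{g\in\mathcal G}$, $x_g\in\K^\Z$, for which
$\|x\|^2=\sum_g\|x_g\|_{v_g}^2$ is finite. The shift $U$ acts on $\mathcal H$
componentwise and $\|U^n\|\le(1+|n|)^{16}$. Define
$$
\Phi(\om)_g(u)=g(S^u\om),\qquad\text{so that}\qquad \Phi(S\om)=U\Phi(\om).
$$

\begin{lem}\label{int}
We have $\Phi(\om)\in\mathcal H$ for almost every $\om$, and
$\int\min(1,\|\Phi\|)\,dm<\infty$.
\end{lem}

\begin{proof}
The norm of $\Phi(\om)$ is at most $\sum_{g,u}v_g(u)|g(S^u\om)|$. Both assertions
therefore follow if we show that the quantity
$$
\int\sum_{g,u}\min\big(1,v_g(u)|g\circ S^u|\big)\,dm
=\sum_g m(g\ne0)\sum_u\min(1,v_g(u))
$$
is finite. The term of $e_0$ is finite. By Lemma \ref{weights}(1), (\ref{Q}) and
(\ref{dens}), the terms of stage $s$ add up to at most
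$$
\frac{100\,\eta\,h_{s+1}}{a_{s+1}}+\sum_{i=1}^I\frac{100\,\eta'L_i}{\alpha_i}
\le200\,\eta\,6^{s+1}=600\cdot2^{-s}. \qedhere
$$
\end{proof}

Let $H$ be the closed linear span of the support of the measure $\Phi_*m$ in
$\mathcal H$. Then $\Phi(\om)\in H$ almost everywhere. Since $\Phi_*m$ is
$U$-invariant, $UH=H$. We let $T$ be the restriction of $U$ to $H$, and put
$$
\varphi(x)=x_{e_0}(0),\qquad\text{so that}\qquad \varphi(T^nx)=x_{e_0}(n).
$$
The functional $\varphi$ is not zero on $H$, because $\varphi\circ\Phi=e_0$. The
relations
\begin{equation}\label{rel}
x_{e_0}=b_{s+1}*x_{e_{s+1}},\qquad x_{g_{s,c,i}}=Q_{c,i}*x_{e_{s+1}}
\end{equation}
hold for $x=\Phi(\om)$, by (\ref{e}) and the definition of $g_{s,c,i}$. They define a
closed subspace of $\mathcal H$, and so they hold for every $x\in H$.

\subsection{The mixing measure}

Let $\nu$ be the standard Gaussian measure on $\K$, and let $\Pi$ be a Poisson point
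process on $\Om\times\K$ with intensity $m\times\nu$. Since
$\min(1,|\zeta|t)\le(1+|\zeta|)\min(1,t)$, Lemma \ref{int} gives
\begin{equation}\label{levy}
\iint\min\big(1,|\zeta|\,\|\Phi(\om)\|\big)\,dm(\om)\,d\nu(\zeta)<\infty .
\end{equation}
Consequently the series
$$
\Xi=\sum_{(\om,\zeta)\in\Pi}\zeta\,\Phi(\om)
$$
converges absolutely in $H$ with probability one. Let $\mu$ be the law of $\Xi$.

\begin{lem}\label{mix}
The measure $\mu$ is $T$-invariant and has full support in $H$, and $(H,\mu,T)$ is
mixing of all orders.
\end{lem}

\begin{proof}
Applying $S\times\mathrm{id}$ to the points of $\Pi$ preserves its law and replaces
$\Xi$ by $T\Xi$. Thus $(H,\mu,T)$ is a factor of this transformation of $\Pi$, and it
is enough to prove mixing for the latter. We recall the standard argument. The events
which depend only on the points of $\Pi$ in some $\Om_s\times\K$ are dense in the
measure algebra. Translate finitely many such events by times $t_1,\dots,t_d$ whose
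mutual differences tend to infinity. The translated events depend on the points in
the sets $S^{-t_j}\Om_s\times\K$. By Lemma \ref{zero}, the union of the pairwise
intersections of these sets has measure tending to $0$. Deleting the points of $\Pi$
in this union makes the events independent, and it changes $\Pi$ with probability
tending to $0$. This proves mixing of all orders.

Next let $z=\sum_{j=1}^d\zeta_jz_j$ with $z_j\in\supp\Phi_*m$, and let $0<\theta<1$.
Choose neighborhoods $O_j$ of $z_j$ and $D_j$ of $\zeta_j$ such that
$\|\sum\zeta_j'z_j'-z\|<\theta$ whenever $z_j'\in O_j$ and $\zeta_j'\in D_j$. Take $s$
so large that each $\Phi^{-1}(O_j)\cap\Om_s$ has positive measure, and that the
integral (\ref{levy}) over $(\Om\setminus\Om_s)\times\K$ is less than $\theta/2$.

With positive probability $\Pi$ has exactly $d$ points in $\Om_s\times\K$, and they
can be ordered so that the $j$-th lies in $\Phi^{-1}(O_j)\times D_j$. Independently of
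this, by Markov's inequality, the remaining points contribute to $\Xi$ a vector of
norm less than $\theta$ with probability at least $1/2$. Hence the ball of radius
$2\theta$ about $z$ has positive measure. Such vectors $z$ are dense in $H$.
\end{proof}

By Lemma \ref{mix}, $T$ has a dense orbit in the nonzero space $H$. Hence $H$ is
infinite dimensional, and it is unitarily equivalent to the space in Theorem
\ref{main}. Part (1) of the theorem is proved.

\section{The set of times}\label{S:times}

\subsection{The construction of the set}

Fix a stage $s$ and a level $i\le I$. We call the intervals
$$
[\,n_iK^{l},\,n_iK^{l+1}),\qquad 0\le l<E2^{p_i},
$$
the {\em blocks} of this level. By (c) they lie in $[p_i,L_i)\subset[L_{i-1},L_i)$, so
blocks of different levels are disjoint. Divide them into $E$ {\em groups} of
$2^{p_i}$ consecutive blocks. We regard each group as an interval; its length is at
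least $n_i$.

There are $2^{p_i}$ functions $\sigma:\Z\to\{\pm1\}$ with
$\sigma(n+p_i)=-\sigma(n)$ for all $n$. In each group, assign these functions
bijectively to the blocks, and write $\sigma_J$ for the function assigned to the
block $J$. Define $A$ by
$$
A\cap J=\{n\in J:\sigma_J(n)=-1\}
$$
on every block, and let $A$ consist of the even numbers outside the blocks.

The endpoints of a block of level $i$ are multiples of $2p_i$. The difference
$|A\cap[0,n)|-n/2$ therefore vanishes at the endpoints of all the blocks. Its absolute
value is at most $1$ outside the blocks, and at most $p_i\le n/2K$ in a block of
level $i$. Since $K=s+2$ tends to infinity, $A$ has density $1/2$.

\subsection{The visits along the set}

Since $\varphi\ne0$, we can fix $\rho>0$ for which the open set
$$
V=\{x\in H:\|x\|<\rho,\ \re\varphi(x)>1\}
$$
is nonempty.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that for some $x\in H$ the set $N(x,V)\cap A$ has positive lower density. Let
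$s$ be large. As $\ep=1/(s+2)$, we then have $\|T^nx\|<\rho$ for more than $2\ep L$
values of $n\in[0,L)$, for every $L\ge h_s$. Thus Lemma \ref{weights}(2) applies to
every component $x_g$ of stage $s$.

\medskip

1.\ {\bf Only a few types matter}:
Put $h=h_{s+1}$ and $z=x_{e_{s+1}}$. Call $t\in[-h,h)$ {\em heavy} if
$|z(t)|>\rho h^{-4}$. By Lemma \ref{weights} and (d), the heavy points are covered by
fewer than $k$ intervals of length $L_I$. By (\ref{rel}) and (\ref{Q}),
$$
x_{e_0}(n)=\sum_{c=1}^q\sum_t(Q_{c,I}*w_{c,I})(n-t)\,z(t).
$$
For $0\le n<L_I$ only points $t\in[-h,h)$ occur in this sum.

As $n$ ranges over $[0,L_I)$ and $t$ over one of the covering intervals, $n-t$ ranges
over an interval of length less than $2L_I$. This interval meets at most three slots
of $b_{s+1}$, and $Q_{c,I}*w_{c,I}$ is supported in the slots of type $c$. So at most
$3k$ types have a nonzero term with $t$ heavy and $0\le n<L_I$. Choose $i$ such that
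$\Sigma_i$ contains all these types, and put
$$
Y=\sum_{c\in\Sigma_i}Q_{c,I}*w_{c,I}*z .
$$
The words $Q_{c,I}*w_{c,I}$ have disjoint supports in $[0,h)$. Hence
\begin{equation}\label{few}
|x_{e_0}(n)-Y(n)|\le h\cdot\rho h^{-4}=\rho h^{-3}\qquad(0\le n<L_I).
\end{equation}

\medskip

2.\ {\bf The sequence $Y$ is almost antiperiodic on some group}:
Write $p=p_i$ and $L=L_i$. For $c\in\Sigma_i$ put $y_c=x_{g_{s,c,i}}$, which equals
$Q_{c,i}*z$ by (\ref{rel}). By (\ref{Q}),
$$
Y=\sum_{c\in\Sigma_i}P_{c,i}*w_{c,i-1}*y_c .
$$
For these types the first case of (\ref{P}) gives
$(\delta_0+\delta_p)*P_{c,i}=\delta_1\pm\delta_{L+1}$. Therefore
\begin{equation}\label{defect}
Y(n)+Y(n-p)=\sum_{c\in\Sigma_i}
\Big[(w_{c,i-1}*y_c)(n-1)\pm(w_{c,i-1}*y_c)(n-1-L)\Big].
\end{equation}
For $p\le n<L$ the right hand side involves only values $y_c(t)$ with $t\in[-L,L)$.
Call such an $n$ {\em exceptional} if one of these values has modulus greater than
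$\rho L^{-4}$.

By Lemma \ref{weights} and (b), for each of the $3k$ types $c\in\Sigma_i$ the points
$t\in[-L,L)$ with $|y_c(t)|>\rho L^{-4}$ are covered by fewer than $k'$ intervals of
length $\ell(L)$. The exceptional $n$ are thus covered by at most $6kk'$ intervals of
length $\ell(L)+L_{i-1}\le n_i$. Each of these meets at most two groups of level $i$,
and there are $E=12kk'+1$ groups. So some group $\Gamma$ contains no exceptional
point.

Since $6k\le q\le r_i$, formula (\ref{defect}) gives
$$
|Y(n)+Y(n-p)|\le6kL_{i-1}\,\rho L^{-4}\le\rho L^{-3}\qquad(n\in\Gamma).
$$
Let $Z$ be the real sequence which agrees with $\re Y$ on the first $p$ points of
$\Gamma$ and satisfies $Z(n+p)=-Z(n)$ for all $n$. Applying the last inequality at
most $L$ times, we obtain
\begin{equation}\label{anti}
|\re Y(n)-Z(n)|\le\rho L^{-2}\qquad(n\in\Gamma).
\end{equation}

\medskip

3.\ {\bf A block without visits}:
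There is a function $\sigma:\Z\to\{\pm1\}$ with $\sigma(n+p)=-\sigma(n)$ and
$\sigma(n)Z(n)\ge0$ for all $n$. Let $J$ be the block of $\Gamma$ with
$\sigma_J=\sigma$. If $n\in A\cap J$, then $Z(n)\le0$ and $n<L\le L_I$. By (\ref{few})
and (\ref{anti}),
$$
\re\varphi(T^nx)=\re x_{e_0}(n)\le\rho h^{-3}+\rho L^{-2}<1,
$$
provided that $s$ is large. Hence $N(x,V)\cap A$ does not meet $J$.

\medskip

4.\ {\bf Conclusion}:
The block $J$ has the form $[n_*,Kn_*)$ with $n_*\ge h_s$, so that
$$
\frac{|N(x,V)\cap A\cap[0,Kn_*)|}{Kn_*}\le\frac1K=\frac1{s+2}.
$$
Such a block exists for every large $s$. This contradicts the assumption that
$N(x,V)\cap A$ has positive lower density, and the theorem is proved.
\end{proof}

\begin{thebibliography}{BGMM}

\bibitem[BG]{BG}
F. Bayart and S. Grivaux,
{\em Frequently hypercyclic operators},
Trans. Amer. Math. Soc. {\bf 358} (2006), 5083--5117.

\bibitem[BGMM]{BGMM}
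F. Bayart, S. Grivaux, \'E. Matheron and Q. Menet,
{\em Hereditarily frequently hypercyclic operators and disjoint frequent
hypercyclicity}, Ergodic Theory Dynam. Systems (2025).

\bibitem[BH]{BH}
J. R. Blum and D. L. Hanson,
{\em On the mean ergodic theorem for subsequences},
Bull. Amer. Math. Soc. {\bf 66} (1960), 308--311.

\bibitem[Co]{Co}
J.-P. Conze,
{\em Convergence des moyennes ergodiques pour des sous-suites},
M\'em. Soc. Math. France {\bf 35} (1973), 7--15.

\bibitem[FO]{FO}
N. A. Friedman and D. S. Ornstein,
{\em On mixing and partial mixing},
Illinois J. Math. {\bf 16} (1972), 61--68.

\bibitem[GW]{GW}
E. Glasner and B. Weiss,
{\em A universal hypercyclic representation},
J. Funct. Anal. {\bf 268} (2015), 3478--3491.

\bibitem[MP]{MP}
C. Mau and N. Privault,
{\em Mixing of linear operators under infinitely divisible measures on Banach
spaces}, J. Math. Anal. Appl. (2024).

\bibitem[Mc]{Mc}
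C. McDiarmid,
{\em On the method of bounded differences},
Surveys in Combinatorics, London Math. Soc. Lecture Note Ser. {\bf 141} (1989),
148--188.

\bibitem[Or]{Or}
D. S. Ornstein,
{\em On the root problem in ergodic theory},
Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol. II (1972), 347--356.

\bibitem[Ro]{Ro}
E. Roy,
{\em Ergodic properties of Poissonian ID processes},
Ann. Probab. {\bf 35} (2007), 551--576.

\end{thebibliography}

\end{document}
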